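\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\O{\mathcal O}
\def\T{\mathcal T}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\begin{document}
\title{The center of the free alternative ring is not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the center of the free alternative ring of countable rank is not finitely generated as a verbal subring. The same holds for the free alternative algebra over any field of sufficiently large prime characteristic. For every large prime $p$ and every $k\geq 2$ we obtain a central element of degree $p(2p^k-2p+1)$, with integer coefficients, which does not follow from the central elements of smaller degree, even modulo $p$. These elements lie in a trivial nuclear ideal, which we identify with a module of covariants of $(1|1)$-supermatrices.
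\end{abstract}
\maketitle

\section{An Introduction}

A central element of the free alternative algebra $Alt[X]$ of countable rank is a polynomial that takes central values in every alternative algebra. Such elements were found by Dorofeev \cite{Dor}, Shelipov \cite{Shel}, Shestakov \cite{Sh}, Filippov \cite{Fil}, and Hentzel and Peresi \cite{HP}. Infinite series of them were given by Shestakov and Zhukavets \cite{ShZh1} and by Shestakov and Sverchkov \cite{ShSv}.

Sums, products and substitutions produce new central elements from old ones. The basic question is whether finitely many elements produce all the others, that is, whether the center is finitely generated as a verbal subalgebra. It goes back to a problem of Shestakov in the Dniester Notebook \cite{Dn}, and it is recorded as open in \cite{ShSv}.

We show that the answer is negative for the free alternative ring, and over the fields of all but finitely many prime characteristics. There is an integer $M$ with the following property. Let $p$ be a prime not dividing $M$, and let $n=2p^k-2p+1$ with $k\geq2$. Then the free alternative ring has a central element $f_{p,k}(x_1,\dots,x_n)$, of degree $p$ in each variable, such that
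\begin{quote}
\emph{over any ring of scalars that has a homomorphism to a field of characteristic $p$, the element $f_{p,k}$ lies outside the verbal subalgebra generated by all central elements of smaller degree.}
\end{quote}
This is Theorem \ref{main}. We do not compute $M$. The theorem says nothing about fields of characteristic $0$, over which the series of \cite{ShSv} is constructed. The main structural step, Theorem \ref{lift}, does hold over such fields: it describes a trivial nuclear ideal of $Alt[X]$ completely in terms of supermatrices.

The proof rests on an alternative deformation $B$ of the associative algebra $M_{1,1}$. In Section 2 we use $B$ to construct a linear functional on the center that vanishes on all consequences of central elements of small degree. Section 3 turns certain identities of $B$ into identities of all alternative algebras. In Section 4 we deduce that a large module of covariants of $M_{1,1}$ embeds in $Alt[X]$. In Section 5 we find central elements in this module on which the functional is not zero.

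Several ideas come from earlier work. The algebra $B$ comes from a nonsplit alternative extension of the superalgebra $M_{1|1}$; the splitting problem for alternative superalgebras was studied by Pisarenko \cite{Pis}. Factors $x_1^{p-1}\cdots x_n^{p-1}$ are familiar from the infinitely based $T$-spaces of Shchigolev \cite{Shch} and from the central polynomials of the Grassmann algebra \cite{BR,BKKS}, and our functional is a relative of the Cartier operator. The absorption of traces by a polynomial is a method of Razmyslov \cite{Raz}, and our use of Higman's lemma follows Cohen \cite{Coh}.

\section{A deformation of $M_{1,1}$ and its invariants}

Let $\Phi$ be an associative commutative ring with $1$, let $X=\{x_1,x_2,\dots\}$, and let $A=A_\Phi$ be the free alternative $\Phi$-algebra on $X$, without unit. Its center and its associator ideal are denoted by $Z$ and $D$. We write $a\circ b=ab+ba$, and long commutators $[a,b,\dots,c]$ are left-normed. A subalgebra is \emph{verbal} if it is stable under all endomorphisms. Since $X$ is infinite, $Z$ is verbal, and a central element remains central under any change of scalars. An ideal is \emph{nuclear} if it lies in the associative center, and \emph{trivial} if its square is zero. A nuclear ideal annihilates $D$ \cite{ZSSS}, so it is a bimodule over the free associative algebra.

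In this section $1/2\in\Phi$. Let $\F$ be the free supercommutative algebra on even variables $\a_i,\d_i$ and odd variables $\b_i,\g_i$, $i\geq1$. Adjoin two more odd variables $\e,\eta$ to get $\hat\F$, and set
\[
\mu=\e\eta,\qquad k_\pm=1\pm\mu/2,\qquad \xi_i=(\a_i+\d_i)/2,\qquad h_i=\a_i-\d_i .
\]
Let $B$ be the set of $2\times2$ matrices over $\hat\F$ with even diagonal entries and odd off-diagonal entries, with the product
\begin{equation}\label{prod}
\begin{pmatrix}\a&\b\\ \g&\d\end{pmatrix}
\begin{pmatrix}\a'&\b'\\ \g'&\d'\end{pmatrix}=
\begin{pmatrix}\a\a'+k_-\b\g'&\a\b'+\b\d'+\eta\g\g'\\
\g\a'+\d\g'+\e\b\b'&\d\d'+k_+\g\b'\end{pmatrix}.
\end{equation}
Setting $\e=\eta=0$ gives the associative algebra $M_{1,1}$. In both algebras $y_i$ denotes the generic matrix with entries $\a_i,\b_i,\g_i,\d_i$. The degree in $y_i$ means the total degree in these four variables.

Give $\a_i,\d_i,\b_i,\g_i,\e,\eta$ the \emph{weights} $0,0,1,-1,-3,3$. Let $\iota$ be the automorphism of $\hat\F$ that interchanges $\a_i$ with $\d_i$, $\b_i$ with $\g_i$, and $\e$ with $\eta$. Note that $\iota\mu=-\mu$. Applying $\iota$ to the entries and interchanging the two rows and the two columns, we get an automorphism of $B$ that fixes every $y_i$. We denote it by $\iota$ too.

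Define odd derivations $P,Q$ of $\hat\F$, which kill $\e$ and $\eta$, by imposing on the entries of every $y_i$ the relations
\begin{equation}\label{PQ}
\begin{aligned}
P\a&=k_-\g,& P\d&=k_+\g,& P\b&=\d-\a,& P\g&=\e\b,\\
Q\a&=k_-\b,& Q\d&=k_+\b,& Q\b&=\eta\g,& Q\g&=\a-\d .
\end{aligned}
\end{equation}
Thus $Q=\iota P\iota$, and
\[
P\xi_i=\g_i,\qquad Q\xi_i=\b_i,\qquad Ph_i=-\mu\g_i,\qquad Qh_i=-\mu\b_i .
\]
A check on the generators gives
\begin{equation}\label{rel}
P^2=\e Q,\qquad Q^2=\eta P,\qquad (PQ+QP)g=2j\mu g\quad\text{if $g$ has weight $j$}.
\end{equation}
Call a matrix a \emph{covariant} if its entries $\a,\b,\g,\d$ have weights $0,1,-1,0$ and satisfy \eqref{PQ}.

\begin{Lem}
The algebra $B$ is alternative, and the covariants form a subalgebra.
\end{Lem}
\begin{proof}
Let $w,w'$ be the factors in \eqref{prod}. The off-diagonal entries of $w^2$ are $(\a+\d)\b$ and $(\a+\d)\g$. The $(1,1)$-entries of $(w,w,w')$ and $(w',w,w)$ vanish because $\b^2=\g^2=0$. Their $(1,2)$-entries are
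\[
-\mu\b\g\b'-\eta\g\e\b\b'=0,\qquad -\mu\b'\g\b+\eta\e\b'\b\g=0 .
\]
The other entries vanish by the symmetry $\iota$.

Let $w,w'$ be covariants, and let $\a'',\b'',\g'',\d''$ be the entries of $ww'$. They have the required weights, and the Leibniz rule gives $P\a''=k_-\g''$, $P\d''=k_+\g''$, and
\begin{align*}
P\b''&=\d\d'-\a\a'+(k_-+\mu)\g\b'-(k_+-\mu)\b\g'=\d''-\a'',\\
P\g''&=\e\a\b'+\e\b\d'+\mu\g\g'=\e\b''.
\end{align*}
The relations for $Q$ follow by symmetry.
\end{proof}

Let $\pi:A\to B$ be the homomorphism with $\pi(x_i)=y_i$. Its kernel consists of the identities of $B$, and its values are covariants fixed by $\iota$.

An \emph{invariant} is an element of $\hat\F$ of weight $0$ killed by $P$ and $Q$. On the elements of weight $0$ consider the operator
\[
\Omega=PQ-\mu=-QP-\mu .
\]
From \eqref{rel} we get
\begin{equation}\label{Om}
P\Omega=Q\Omega=0,\qquad \Omega Pa=\Omega Qb=0\quad\text{for $a,b$ of weights $1,-1$}.
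\end{equation}
The values of $\Omega$ are therefore invariants. We call them \emph{exact}. They form an ideal in the ring of invariants. Substituting covariants for the $y_i$ commutes with $P,Q$ and preserves weights, so it preserves both invariants and exact invariants. Multihomogeneous components and partial linearizations of invariants are invariants.

\begin{Lem}\label{exact}
{\rm(a)} If an invariant is homogeneous of degree $j$ in some $y_i$, and $j$ is invertible in $\Phi$, then it is exact.

{\rm(b)} If $f\in Z$, then $\pi(f)=\chi(f)\cdot1$, where $\chi(f)$ is an invariant lying in the ideal $(\e,\eta)$.
\end{Lem}
\begin{proof}
(a) By partial linearization we may assume that the invariant $g$ is linear in $y_1$. Let $d$ be its coefficient of $h_1$. The coefficient of $h_1$ in $\Omega(\xi_1d)$ is $-d$, so
\[
g'=g+\Omega(\xi_1d)=\xi_1a+\b_1b+\g_1c
\]
with $a,b,c$ independent of $y_1$. The coefficients of $h_1$ in $Pg'$ and $Qg'$ show that $b=c=0$. The coefficient of $\g_1$ in $Pg'$ then shows that $a=0$.

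(b) The matrix $\pi(f)$ commutes with the matrix unit $e_{11}$, so it is diagonal. By \eqref{PQ} it is an invariant scalar. The image of $f$ in the free associative algebra is central and has no constant term, so it is zero. Hence $\chi(f)\in(\e,\eta)$.
\end{proof}

For the rest of the section, $\Phi=F$ is a field of characteristic $p>2$. Let $P_0,Q_0$ be the derivations of $\F$ obtained from $P,Q$ by setting $\e=\eta=0$. They generate an exterior algebra $\Lambda$ of dimension $4$. Let $W_n$ be the span of the products $\theta_1\cdots\theta_n$ with $\theta_i\in\{\b_i,\g_i,h_i\}$, and let $\hat W_n=W_n\oplus\e W_n\oplus\eta W_n\oplus\mu W_n$. The \emph{height} of a monomial in $\hat W_n$ is its number of factors $h_i,\e,\eta$. The operators $P,Q,P_0,Q_0$ raise the height by $1$.

Define $\omega_j$, of weight $n-2j$, by
\begin{equation}\label{omega}
(\b_1+\lambda\g_1)\cdots(\b_n+\lambda\g_n)=\sum_{j=0}^n\omega_j\lambda^j .
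\end{equation}
This product is killed by $Q_0+\lambda P_0$, so $Q_0\omega_{j+1}=-P_0\omega_j$ and $Q_0\omega_0=P_0\omega_n=0$. Hence $\omega_0,\dots,\omega_n,Q_0\omega_1,\dots,Q_0\omega_n$ form a basis of a $\Lambda$-submodule $\Sigma_n$ of $W_n$.

\begin{Lem}\label{zigzag}
Let $n\geq1$, and let $g\in W_n$ have height $j$.

{\rm(a)} Suppose $P_0g=Q_0g=0$. Then $g=0$ if $j=0$, $g\in\Sigma_n$ if $j=1$, and $g\in P_0Q_0W_n$ if $j\geq2$.

{\rm(b)} Suppose $P_0Q_0g=0$. Then $g\in\Sigma_n$ if $j=0$, and $g\in P_0W_n+Q_0W_n$ if $j=1$.
\end{Lem}
\begin{proof}
Both statements follow once we know that $W_n$ is the direct sum of $\Sigma_n$ and a graded free $\Lambda$-module. We have $W_1=\Sigma_1$ and $W_{n+1}=W_n\otimes W_1$, and the tensor product of a free module with any module is free. So it suffices to decompose $\Sigma_n\otimes W_1$. The elements
\[
P_0Q_0(\omega_j\b_{n+1})=\pm(Q_0\omega_j)h_{n+1},\qquad 1\leq j\leq n,
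\]
are independent, so the $\omega_j\b_{n+1}$ generate a free module of rank $n$. Its socle has height $2$, so it meets $\Sigma_{n+1}$ trivially. The two submodules fill $\Sigma_n\otimes W_1$, since $4n+(2n+3)=3(2n+1)$.
\end{proof}

Let $H$ be the space of invariants of height $3$ in $\hat W_n$. Let $H'\subset H$ be the image under $\Omega$ of the elements of $\hat W_n$ of weight $0$ and height $1$.

\begin{Prop}\label{class}
If $n=2m+1$ and $m$ is a positive multiple of $p$, then
\[
H=H'\oplus F\mu Q_0\omega_{m+1}.
\]
\end{Prop}
\begin{proof}
Let $g=g_0+\e g_++\eta g_-+\mu g_1\in H$. Then $g_0$ has height $3$ and is killed by $P_0,Q_0$. By Lemma \ref{zigzag}(a), subtracting an element of $H'$ makes $g_0=0$. Now $g_\pm$ have height $2$ and are killed by $P_0,Q_0$, so they can be removed in the same way. Finally $g_1$ has height $1$ and weight $0$ and is killed by $P_0,Q_0$. Thus it is a multiple of $Q_0\omega_{m+1}$.

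To see that the sum is direct, let $g=g_0+\e g_++\eta g_-$ have weight $0$ and height $1$, and suppose that $\Omega g\in\mu W_n$. We show that $\Omega g=0$. We have $P_0Q_0g_0=0$, so $g_0=P_0a+Q_0b$ with $a,b$ of height $0$ and weights $1,-1$. By \eqref{Om} we may subtract $Pa+Qb$ from $g$ and assume that $g_0=0$. Then $P_0Q_0g_\pm=0$. Since $g_\pm$ have height $0$ and weights $\pm3$, they are multiples of $\omega_{m-1}$ and $\omega_{m+2}$.

Every monomial of $\omega_m$ arises from exactly $m$ monomials of $\omega_{m-1}$ by changing one $\b_i$ to $\g_i$. Hence $Q\omega_{m-1}=Q_0\omega_{m-1}+m\eta\omega_m$, and
\[
\Omega(\e\omega_{m-1})=-m\mu P_0\omega_m=0 .
\]
By symmetry $\Omega(\eta\omega_{m+2})=0$.
\end{proof}

For $g\in\hat\F$, take the component of degree $p$ in each of $y_1,\dots,y_n$ and of degree $0$ in the other $y_i$. Write it in the variables $\xi_i,h_i,\b_i,\g_i$ and apply $\prod_{i=1}^n(\partial/\partial\xi_i)^{p-1}$. Call the result $\rho(g)$. The derivative of $\xi_i^p$ is zero, so $\rho(g)\in\hat W_n$. The map $\rho$ commutes with $P$ and $Q$, since their coefficients do not involve the $\xi_i$.

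Let $n$ be as in Proposition \ref{class}. For an invariant $g$, define $\varphi_n(g)\in F$ by requiring that the component of height $3$ of $\rho(g)$ be congruent to $\varphi_n(g)\mu Q_0\omega_{m+1}$ modulo $H'$. Then $\varphi_n$ vanishes on exact invariants. It changes sign when two of $y_1,\dots,y_n$ are interchanged, because $\omega_{m+1}$ does.

\begin{Th}\label{obstr}
Let $n=2m+1$, where $m$ is a positive multiple of $p$. Then $\varphi_n\chi$ vanishes on the verbal subalgebra of $A_F$ generated by the central elements of degree less than $pn$.
\end{Th}
\begin{proof}
First we show that $\varphi_n\chi$ vanishes on $Z^2$. Let $g_1,g_2\in(\e,\eta)$ be multihomogeneous invariants of positive degree whose product has multidegree $(p,\dots,p)$. If they share a variable, then $g_1$ is exact by Lemma \ref{exact}, and so is $g_1g_2$. Otherwise $\rho(g_1g_2)=\rho(g_1)\rho(g_2)$, each factor being computed in its own variables. These factors are invariants in $(\e,\eta)$. By the case $j=0$ of Lemma \ref{zigzag}(a), they have no components of height less than $2$. So their product has no component of height $3$.

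It remains to treat a value of a central element of degree less than $pn$. Its image under $\chi$ is a linear combination of elements
\[
g(\pi u_1,\dots,\pi u_l),
\]
where the $u_i$ are monomials and $g$ is a multihomogeneous invariant of degree less than $pn$ that involves all its arguments. By Lemma \ref{exact} we may assume that $p$ divides the degree of $g$ in each argument. Then $l<n$. The map $\rho$ kills our element unless the $u_i$ together contain each of $x_1,\dots,x_n$ exactly once. In that case one of them, say $u_1$, contains a subword $x_ax_b$.

Write $u_1=u'+u''$ by splitting this subword into $\frac12x_a\circ x_b$ and $\frac12[x_a,x_b]$. The invariant $g$ has degree $p$ in its first argument, so its mixed linearizations in that argument are exact. Thus only $g(\pi u',\dots)$ and $g(\pi u'',\dots)$ matter. The first is symmetric in $y_a,y_b$, and the second does not involve $\xi_a$. So $\varphi_n$ vanishes on both.
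\end{proof}

\section{Alternative algebras with an idempotent}

In this section the scalars are rational. Let $\A$ be the free unital alternative algebra with an idempotent $e$ and with countably many generators in each Peirce component $\A_{ij}$. Recall \cite[Ch.~III]{Sch} that $\A_{ij}\A_{jk}\subset\A_{ik}$, that $\A_{ij}\A_{ij}\subset\A_{ji}$, that all other products are zero, and that the elements of $\A_{12}$ and $\A_{21}$ have square zero. Also $(\A_{ij},\A_{jk},\A_{kl})=0$ when at least one of the three components is diagonal and at least one is not.

Below, $a$ is a diagonal element, $u,u',u''$ lie in one of $\A_{12},\A_{21}$, and $v$ lies in the other. The skew-symmetry of the associator gives
\begin{gather}
(a\circ u)u'=a\circ(uu')=u(a\circ u'),\label{p1}\\
u(u'u'')\ \text{ and }\ (uu')u''\ \text{ are skew-symmetric in }u,u',u'',\label{p2}\\
(uv)u'-u(vu')=v(uu').\label{p3}
\end{gather}
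Put $\O=\A_{12}\oplus\A_{21}$ and $\Pi=\A_{12}^2+\A_{21}^2\subset\O$. By \eqref{p1}, the operators $a\circ{}$ commute on $\Pi$. Let $w\in\Pi$ lie in the component opposite to $u$. Then \eqref{p1} and \eqref{p2} give
\begin{equation}\label{p4}
(a\circ u)w=u(a\circ w),\qquad w(a\circ u)=(a\circ w)u .
\end{equation}
In particular, $uw$ and $wu$ commute with all diagonal elements. Furthermore, if $v\in\Pi$ or $u'\in\Pi$, then
\begin{equation}\label{p5}
((a\circ u)v)u'=(u(a\circ v))u'=(uv)(a\circ u')=a\circ((uv)u').
\end{equation}
Indeed, let $u\in\A_{12}$. For $a\in\A_{11}$ this says that $[a,uv]u'=0$, which we have just seen. For $a\in\A_{22}$, the element $vu'$ commutes with $a$, and therefore
\[
((ua)v)u'=(ua)(vu')+v((ua)u')=(u(vu')+v(uu'))a=((uv)u')a .
\]
The other two equalities are cases of associativity. The mirror image of \eqref{p5} holds as well.

We now treat the diagonal elements as scalars. Let $\Gamma$ be the commutative associative unital algebra generated by homomorphic images $a\mapsto\bar a$ of the unital algebras $\A_{11}$ and $\A_{22}$, subject only to
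\[
\overline{(a\circ u)v}=\overline{u(a\circ v)}=\bar a\,\overline{uv}.
\]
By \eqref{p5} and its mirror image, $\bar aw=a\circ w$ makes $\Pi$ a $\Gamma$-module. Let $\bar\O$ be the $\Gamma$-module generated by the space $\O$ with the relations $\bar au=a\circ u$. Then $\overline{uv}\in\Gamma$ and $uu'\in\Pi$ are $\Gamma$-bilinear functions on $\bar\O$. By \eqref{p4} and \eqref{p5}, the elements
\begin{equation}\label{span}
w,\qquad uw,\qquad wu,\qquad (uw)u'
\end{equation}
depend only on the images of $u,u'$ in $\bar\O$, and a scalar from $\Gamma$ may be moved freely among $u,w,u'$. Set
\[
t(u,v)=\overline{uv}-\overline{vu},\qquad s(u,v)=\tfrac12(\overline{uv}+\overline{vu}).
\]
The symmetric and skew-symmetric parts of \eqref{p3} give, in $\bar\O$,
\begin{equation}\label{p6}
t(u,v)u=0,\qquad t(u,v)v=0,\qquad v(uu')=s(u,v)u'-s(u',v)u .
\end{equation}

For $c\in\Gamma$, let $S(c)$ be the span of the elements \eqref{span} with $w\in c\Pi$. Fix generators $u_0\in\A_{12}$ and $v_0\in\A_{21}$, and put $t_0=t(u_0,v_0)$.

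\begin{Lem}\label{ideal}
$S(c)$ is an ideal, and $[u_0\circ v_0,D(\A)]\subset S(t_0)$.
\end{Lem}
\begin{proof}
By \eqref{p4} and \eqref{p5}, $S(c)$ is stable under multiplication by diagonal elements. By \eqref{p1}, $vw=-wv\in c\Pi$. The remaining products are
\begin{gather*}
v(uw)=(vu)w-u(vw)\in c\Pi,\qquad (wu)v=w(uv)+u(wv)\in c\Pi,\\
u'(wu)=(u'w)u-w(u'u),\qquad ((uw)u')u''=(u'u'')(uw),\\
((uw)u')v=(uw)(u'v),\qquad v((uw)u')=(v(uw))u',
\end{gather*}
and all of them lie in $S(c)$.

The associator ideals of $\A_{11}$ and $\A_{22}$ annihilate $\O$. Modulo these two ideals and $S(1)$, the algebra $\A$ is associative. So $D(\A)$ lies in the sum of the three. The element $u_0\circ v_0$ commutes with the diagonal part of this sum. On the off-diagonal elements \eqref{span}, commutation with it replaces $w$ by $\pm t_0w$.
\end{proof}

\begin{Lem}\label{faith}
If a multilinear element of $S(t_0)$ is killed by all homomorphisms $\A\to B$ with $e\mapsto e_{11}$, then it is zero.
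\end{Lem}
\begin{proof}
In a multilinear element \eqref{span} of $S(t_0)$, the scalar $t_0$ can be moved onto any off-diagonal generator that occurs. By \eqref{p6}, the element is therefore skew-symmetric in its generators from $\A_{12}$, and also in those from $\A_{21}$. So we may pass to the corresponding free superalgebra, as in \cite{ShZh2}, replacing the two families by odd generators $x\in\A_{12}$ and $y\in\A_{21}$. The formulas above hold there with the usual signs, which will not matter. Diagonal generators enter only as scalar factors, and we omit them. Put $\tau=t(x,y)$ and $\sigma=s(x,y)$.

We have $x^2x^2=y^2y^2=0$. So \eqref{p6} gives, in $\bar\O$,
\[
yx^2=\pm2\sigma x,\qquad xy^2=\pm2\sigma y,\qquad s(x,x^2)x=0,\qquad s(y^2,y)y=0 .
\]
Hence $\bar\O$ is generated over $\Gamma$ by $x,y,x^2,y^2$, and $\Pi$ by $x^2,y^2,yx^2,xy^2$. The algebra $\Gamma$ is generated by the values of $s$ and $t$ on the pairs $(x,y)$, $(x,x^2)$, $(y^2,y)$, $(y^2,x^2)$. We determine how these values act on $\tau\Pi$.

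The last display gives $\tau s(x,x^2)=\tau s(y^2,y)=0$. By \eqref{p2},
\[
s(y^2,x^2)=\pm2\sigma^2,\qquad t(y^2,x^2)=\pm2\sigma\tau .
\]
Since $x^2$ is even, flexibility gives $t(u,x^2)x^2=0$ in $\Pi$ for all $u\in\A_{12}$. Taking $u=y^2$, we get $\sigma\tau x^2=0$. By symmetry $\sigma\tau y^2=0$, and so $\sigma\tau\Pi=0$. Taking $u=x$, we see that $t(x,x^2)$ kills $x^2$ and $yx^2$. The linearization of \eqref{p6} gives $t(x,x^2)y=\pm\tau x^2$, whence
\[
t(x,x^2)\,y^2=\pm\tau\,yx^2,\qquad t(x,x^2)\,xy^2=\pm2\sigma\tau x^2=0 .
\]
The action of $t(y^2,y)$ is symmetric. Therefore $\tau\Pi$ is spanned by the products of $\tau^k$, $k\geq1$, with $x^2,y^2,yx^2,xy^2$.

In \eqref{span} we may take $w$ to be one of these products, and $u,u'\in\{x,y,x^2,y^2\}$. By \eqref{p2} and \eqref{p4}, $S(\tau)\cap\A_{11}$ is spanned by
\[
x(\tau^kx^2),\qquad (\tau^ky^2)x^2,\qquad (\tau^ky^2)y .
\]
An element $(uw)u'\in\A_{12}$ lies in $\tau\Pi$ if $u'=y^2$. By the proof of Lemma \ref{ideal}, it also does if $uw=\pm(\tau^ky^2)x^2$. So $S(\tau)\cap\A_{12}$ is spanned by
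\[
(x(\tau^kx^2))x,\qquad \tau^k\,yx^2,\qquad \tau^ky^2 .
\]
The other two components are symmetric.

Each list has at most one element of any given bidegree in $x,y$. To evaluate it in $B$, send the generators to $\b_ie_{12}$, $\g_je_{21}$, $e_{11}$, $e_{22}$. The value has a single nonzero entry. It equals $\pm2^k$ times one of $\e,\mu,\eta$, times the product of the $\b_i$ and $\g_j$ used. This proves the lemma.
\end{proof}

We return to the free algebra $A=A_\Q$. For variables $a,b$, write $b_j=[b,a,\dots,a]$, where $a$ occurs $j$ times.

\begin{Prop}\label{local}
Let $b,b'\in X$, and let $g(b,b',\dots)$ be a multilinear element of the ideal of $A$ generated by $[b\circ b',D]$. If $\pi(g)=0$, then $g(b_j,b'_j,\dots)=0$ in $A$ for all large $j$, where $a$ is a new variable.
\end{Prop}
\begin{proof}
By Lemmas \ref{ideal} and \ref{faith}, $g$ vanishes in any unital alternative $\Q$-algebra whenever $b,b'$ lie in opposite off-diagonal Peirce components of an idempotent. It also vanishes when $b\circ b'=0$.

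Extend the scalars to $\mathbb C$. Let $E$ be the space of elements that are multilinear in the variables of $g$ and have any degree in $a$. The substitutions $l_x:x\mapsto ax$ and $r_x:x\mapsto xa$, for these variables $x$, make $E$ a module over a polynomial ring. The identities
\[
c(uv)=(c\circ u)v-u(cv),\qquad (uv)c=u(v\circ c)-(uc)v
\]
allow us to move any factor $c\in\mathbb C[a]$ onto the variables. Hence the module $E$ is finitely generated. For the same reason, for a polynomial $q$, the ideal generated by $q(a)$ meets $E$ in $\sum_x(q(l_x)E+q(r_x)E)$.

Suppose that no power of $\Delta=(r_b-l_b)(r_{b'}-l_{b'})$ kills $g$. By the Nullstellensatz, some maximal ideal $\mathfrak m$ contains the annihilator of $g$ but not $\Delta$. By Krull's intersection theorem, $g\notin\mathfrak m^iE$ for some $i$. Choose $q\neq0$ with all $q(l_x),q(r_x)$ in $\mathfrak m^i$.

Let $\lambda\neq\lambda'$ and $\nu\neq\nu'$ be the values of $l_b,r_b$ and $l_{b'},r_{b'}$ at $\mathfrak m$. Let $e_\lambda,e_{\lambda'},e_\nu,e_{\nu'}\in\mathbb C[a]$ represent the corresponding primitive idempotents of $\mathbb C[a]/(q(a))$. The substitution $b\mapsto e_\lambda be_{\lambda'}$, $b'\mapsto e_\nu b'e_{\nu'}$ acts invertibly on $E/\mathfrak m^iE$. So it does not kill $g$ modulo $q(a)$.

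On the other hand, if $\lambda'=\nu$ or $\nu'=\lambda$, the new $b,b'$ lie in opposite off-diagonal components for $e_\nu$ or $e_\lambda$, respectively. In all other cases their Jordan product is zero by the Peirce relations. So the substitution does kill $g$ modulo $q(a)$, a contradiction.
\end{proof}

\begin{Prop}\label{seed}
{\rm(a)} There is a multilinear central element $z_0\in A_\Q$ that generates a nuclear ideal, annihilates all values of the identities of $M_{1,1}$ of degree at most $10$, and satisfies $0\neq\pi(z_0)\in\mu B$.

{\rm(b)} Let $f\in D$ generate a nuclear ideal of $A_\Q$, and let $\pi(f)=0$. Then $Jf=0$ for some verbal ideal $J$ that does not vanish on $M_{1,1}$.
\end{Prop}
\begin{proof}
(a) The entries of an associator in $B$ are trilinear expressions with coefficients in $(\e,\eta)$. So the polynomial
\[
z_1=\big[\,[b\circ b',((x_1,x_2,x_3),x_4,x_5)],\,[x_6,x_7]\,\big]
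\]
takes its values in $\mu B$. This ideal is a copy of the regular bimodule of $M_{1,1}$. In $M_{1,1}$ the commutator of two commutators is a scalar. Hence
\[
[z_1,x],\qquad (z_1,x,x'),\qquad (z_1x,x',x''),\qquad z_1g
\]
are identities of $B$, where $g$ is any multilinear identity of $M_{1,1}$ in new variables. Apply Proposition \ref{local} to them, with $g$ running over a basis of the multilinear identities in each degree up to $10$. For large $j$, let $z_0$ be the full linearization of $z_1(b_j,b'_j,\dots)$.

To see that $\pi(z_0)\neq0$, put $a=x_1=x_5=x_7=e_{11}$. Take $b,x_2,x_3$ of the form $\b_ie_{12}$ and $b',x_4,x_6$ of the form $\g_ie_{21}$, with distinct indices. The value of $z_1(b_j,b'_j,\dots)$ is then $\pm2\mu$ times the product of these six odd variables.

(b) Apply Proposition \ref{local} to the linearizations of $[b\circ b',f]$ and $[b\circ b',xf]$, with $b,b',x$ new. For large $j$, the element $c=b_j\circ b'_j$ commutes with $f$ and with $xf$, so $[c,x]f=0$. Since $[c,x]x'\equiv[c,xx']-x[c,x']$ modulo $D$, the verbal ideal generated by $[c,x]$ annihilates $f$. In $M_{1,1}$ the polynomial $c$ takes the noncentral value $\pm\b_1\g_2(e_{11}-e_{22})$.
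\end{proof}

\section{A nuclear ideal of covariants}

In this section the scalars are $R=\Z[1/M]$ with $M$ even, or $\Q$ when this is stated. Let $C$ be the algebra of covariants in $M_{1,1}$, defined by \eqref{PQ} with $\e=\eta=0$. Let $G\subset C$ be the unital subalgebra generated by the $y_i$, and let $C=C^+\oplus C^-$ be the eigenspace decomposition for $\iota$. Then $G\subset C^+$. The supertrace $\str w=w_{11}-w_{22}$ of an element $w\in G$, viewed as a scalar matrix, lies in $C^-$.

If $\str u=0$, then $[u,a]$ equals $(\str a)(u_{21}e_{21}-u_{12}e_{12})$ modulo scalars. It follows that
\begin{equation}\label{absorb}
[u,a,b,c]=(\str a)(\str b)[u,c]\qquad\text{for every commutator }u .
\end{equation}

Let $\T$ be the free unital associative algebra on $X$ with central variables $t_a$ adjoined, where $a$ runs over the words $x_i$ and $x_ix_j$, $i\leq j$. The degree of $t_a$ is that of $a$. Let $\T^+$ be the part of $\T$ that is even in these variables.

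\begin{Lem}\label{pres}
The map $\T\to C$, $x_i\mapsto y_i$, $t_a\mapsto\str a(y)$, is onto. Its kernel is generated by elements of degree at most $4$.
\end{Lem}
\begin{proof}
By \eqref{PQ}, the map $w\mapsto w_{11}$ embeds $C$ in the part $\F_0$ of $\F$ of weight $0$, and
\[
(ww')_{11}=w_{11}w'_{11}+Q_0w_{11}\cdot P_0w'_{11}.
\]
Give $\a_i,\b_i,\g_i,h_i$ the \emph{orders} $0,1,1,2$. Both $P_0$ and $Q_0$ raise the order by $1$. So the order of $w_{11}$ filters $C$, and $\gr C$ is a subalgebra of $\F_0$. The filtration is finite in each multidegree.

The algebra $\F_0$ is generated by the elements $\a_i$, $h_i$, $\b_i\g_j$. They are the $(1,1)$-entries of $y_i$, $\str y_i$ and
\[
s_{ij}=\tfrac12\big([y_i,y_j]+\str(y_iy_j)-h_iy_j-h_jy_i+h_ih_j\big).
\]
Thus $\gr C=\F_0$, and our map is onto. For every monomial of $\F_0$, fix a product of these three kinds of elements that lifts it. These \emph{standard} products form a basis of $C$.

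The defining relations of $\F_0$ are commutativity and $(\b_i\g_j)(\b_k\g_l)=-(\b_i\g_l)(\b_k\g_j)$. Each lifts to a relation in $C$ of degree at most $4$, whose extra terms are standard products of higher order. The algebra $\T$ is generated by the $x_i$, the $t_{x_i}$ and the evident preimages of the $s_{ij}$. By descending induction on the order, the standard products span $\T$ modulo the lifted relations.
\end{proof}

Let $V$ be the free module on the set of all tuples, of a fixed length, of nonassociative words in $X$ of bounded degree. The length $0$ is allowed.

\begin{Lem}\label{noeth}
Let $K$ be a multigraded left $C^+$-submodule of $C^+\otimes V$ or of $C^-\otimes V$ that is stable under permutations of $X$. Then $K$ is generated by the orbits of finitely many elements.
\end{Lem}
\begin{proof}
The maps $K\mapsto CK\mapsto\gr(CK)\mapsto\F\cdot\gr(CK)$ preserve strict inclusions. So it suffices to prove the ascending chain condition for permutation-stable submodules of $\F\otimes V$.

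Apart from the bracketing of the tuple, for which there are finitely many choices, a monomial of $\F\otimes V$ is encoded by a word. Its $i$-th letter records the exponents of $\a_i,h_i,\b_i,\g_i$ and the positions of $x_i$ in the tuple. Well-order the monomials lexicographically, starting from the largest index. This order is compatible with increasing renamings of the indices and with nonzero products. By Higman's lemma, every infinite sequence of monomials has an infinite subsequence in which each term divides the later ones after increasing renamings.

Given a strictly ascending chain $(K_i)$, choose $f_i\in K_i\setminus K_{i-1}$ with least leading monomial, and pass to such a subsequence. Since $R$ is Noetherian, the leading term of some $f_i$ can be cancelled by means of the earlier ones. This contradicts the choice of $f_i$.
\end{proof}

Linear substitutions of the variables make our spaces over $\Q$ polynomial representations of the general linear group. For such a representation $L$, let $L^{(\ell)}$ be the sum of the irreducible components whose Young diagrams have a second column of length at least $\ell$. For a torsion-free $R$-form $L$, put $L^{(\ell)}=L\cap(\Q\otimes L)^{(\ell)}$. By the Littlewood--Richardson rule, $L^{(\ell)}\otimes L'\subset(L\otimes L')^{(\ell)}$. In particular, $C^{(\ell)}$ and $\F^{(\ell)}$ are ideals.

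Let $I$ be the ideal of $G$ generated by all $[a,b,c]$ with $a,b,c\in G$. By \eqref{absorb} and Lemma \ref{pres}, it is also an ideal of $C^+$.

\begin{Lem}\label{deep}
Over $\Q$, every nonzero verbal ideal of $G$ contains a power of $I$, and $CI^j\supset C^{(2j+2)}$ for all $j$.
\end{Lem}
\begin{proof}
By Kemer's theorems \cite{Kem}, a nonzero proper $T$-ideal of the free associative algebra contains a power of a finite intersection of verbally prime $T$-ideals containing it. These are the ideals of identities of the algebras $M_r(\Q)$, $M_r(\mathcal E)$, $M_{r,s}(\mathcal E)$, where $\mathcal E$ is the Grassmann algebra. All these algebras except $\Q$, $\mathcal E$ and $M_{1,1}(\mathcal E)$ contain $M_2(\Q)$, which violates the identity $[[a,b],[c,d],e]=0$ of $M_{1,1}$. So for a nonzero verbal ideal of $G$ only $\Q$ and $\mathcal E$ can occur. Both satisfy $[a,b,c]=0$, and the first claim follows.

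The ideal $I$ contains $[y_1,y_2]^2$, whose term of lowest order is $\pm2\b_1\g_1\b_2\g_2$. So $\gr(CI^j)$ contains $\b_1\g_1\cdots\b_{2j}\g_{2j}$. In the exterior algebra on the $\b_i,\g_i$, a highest weight vector of weight $(2^k,1^l)$ with $k\geq2j$ is a multiple of this monomial. Now $\F$ is the tensor product of that exterior algebra and two symmetric algebras. By Pieri's rule, each symmetric algebra adds at most one box to the second column. This gives the second claim.
\end{proof}

\begin{Th}\label{lift}
There are integers $M,\ell$ and an $R$-linear map $\Theta:(C^-)^{(\ell)}\to A_R$, where $R=\Z[1/M]$, that preserves multidegrees, takes its values in a nuclear ideal contained in $D$, and satisfies
\[
\Theta(y_ic)=x_i\Theta(c),\qquad \Theta(cy_i)=\Theta(c)x_i,\qquad \pi\Theta(c)=\mu c .
\]
In particular, $\Theta$ is an isomorphism onto a trivial nuclear ideal, and it sends scalar matrices to central elements.
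\end{Th}
\begin{proof}
We shall enlarge $M$ finitely many times. Any finite set of identities that hold in $A_\Q$ holds in $A_R$ for a suitable $M$. So we may assume that Proposition \ref{seed}(a) holds over $R$. Put
\[
z=z_0\,[[w_1,w_2],[w_3,w_4]],
\]
where the $w_i$ are new variables. Then $\pi(z)=\mu\bar z$ with $\bar z\in C$ a nonzero scalar. We have $\bar z\in C^-$, since $\iota$ fixes $\pi(z)$ and changes the sign of $\mu$.

\smallskip
\emph{Step 1: the element $z$ absorbs supertraces.} Let $\mathbf w$ be a tuple of words substituted for the variables of $z$. For an associative word $c$, possibly empty, set
\[
\Psi(t_{a_1}\cdots t_{a_{2r}}c\otimes\mathbf w)=z_0\,[[w_1,w_2,a_1,\dots,a_{2r}],[w_3,w_4]]\,c,
\]
where $z_0$ and the $w_i$ are evaluated at $\mathbf w$. Next to $z_0$ we may compute in the associative algebra defined by the identities of $M_{1,1}$ of degree at most $10$. By the identities of degree $5$, the long bracket is central there and symmetric in the $a_i$. So $\Psi$ is well defined on $\T^+$, and it commutes with left and right multiplication by the $x_i$.

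By Lemma \ref{pres}, the kernel of $\T^+\to C^+$ is generated by elements $q$ of degree at most $6$. By \eqref{absorb}, $\Psi(q\otimes\mathbf w)$ is $z_0$ times a value of an identity of $M_{1,1}$ of degree at most $10$, so it is zero. Multiplying $q$ by $t_at_b$ amounts to replacing $w_1,w_2$ by $[w_1,w_2,a],b$. Therefore $\Psi$ kills the whole kernel, and $\Psi(c\otimes\mathbf w)$ is defined for $c\in C^+$. By \eqref{absorb} again,
\[
\pi\Psi=\mu\bar\Psi,\qquad\text{where }\bar\Psi(c\otimes\mathbf w)=c\,\bar z(\mathbf w).
\]

\smallskip
\emph{Step 2: the image of $\bar\Psi$.} Work over $\Q$. The ideal of $C$ generated by the values of $\bar z$ is stable under substitutions. It contains $(\str y)[y',y'',y''']\bar z$, with four new generic matrices, and this is a nonzero element of $I$. By Lemma \ref{deep}, the ideal contains some $C^{(\ell_0)}$. Taking odd parts, we see that the image of $\bar\Psi$ contains $(C^-)^{(\ell_0)}$. By Lemma \ref{noeth}, tuples $\mathbf w$ of words of bounded degree suffice for this. Let $V$ be their span, and put $L=C^+\otimes V$. By complete reducibility,
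\begin{equation}\label{onto}
\bar\Psi(L^{(\ell)})=(C^-)^{(\ell)}
\end{equation}
over $\Q$ for every $\ell\geq\ell_0$.

\smallskip
\emph{Step 3: the kernel of $\bar\Psi$.} By Lemma \ref{noeth}, the kernel $K\subset L$ is generated by the orbits of finitely many elements $\kappa_i$, say of degree at most $d$. Each $\Psi(\kappa_i)$ satisfies the hypotheses of Proposition \ref{seed}(b). By Lemma \ref{deep}, there is $j$ such that $\Psi(I^j\kappa_i)=0$ over $\Q$ for all $i$. The ideal $I^j$ is spanned by the values of finitely many multilinear polynomials, so this is a finite set of identities. After enlarging $M$, we have $\Psi(I^jK)=0$ over $R$.

Over $\Q$, the representation $K/I^jK$ is a quotient of the tensor product of $C^+/I^j$ with a representation of degree at most $d$. We have $(C^+/I^j)^{(2j+2)}=0$ by Lemma \ref{deep}, and the second factor adds at most $d$ boxes. Hence
\begin{equation}\label{ker}
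K^{(\ell)}\subset I^jK
\end{equation}
over $\Q$ for $\ell\geq2j+2+d$.

\smallskip
\emph{Step 4: the map $\Theta$.} Fix $\ell$ for which \eqref{onto} and \eqref{ker} hold over $\Q$. By Lemma \ref{noeth}, the modules $(C^-)^{(\ell)}$ and $K^{(\ell)}$ over $R$ are generated by finitely many orbits, and their formation commutes with enlarging $M$. So one more enlargement makes \eqref{onto} and \eqref{ker} true over $R$. Then $\Psi$ vanishes on $K^{(\ell)}=K\cap L^{(\ell)}$, and we may define $\Theta$ by $\Theta\bar\Psi=\Psi$ on $L^{(\ell)}$. It has the stated properties. For the last assertion, note that an element of the associative center that commutes with the generators is central.
\end{proof}

\section{The central elements $f_{p,k}$}

Fix $M$ and $\ell\geq2$ as in Theorem \ref{lift}, and enlarge $M$ so that every prime up to $\ell$ divides it. Let $p\nmid M$ be a prime, and let
\[
m=p^k-p,\qquad n=2m+1,\qquad k\geq2 .
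\]
For an $m$-subset $J$ of $\{2,\dots,n\}$, let $\theta_J=\theta_2\cdots\theta_n$, where $\theta_i=\g_i$ for $i\in J$ and $\theta_i=\b_i$ otherwise. Put $\omega'=\sum_J\theta_J$. Over $\Q$ this element is skew-symmetric, so it does not lie in $\F^{(\ell)}$. The point of our choice of $m$ is that it does so modulo $p$.

We use the theorem of Graver and Jurkat \cite{GJ} and Wilson \cite{Wil} on signed designs. Let $t\leq m\leq v-t$, and suppose that $\lambda\binom{v-i}{t-i}/\binom{m-i}{t-i}$ is an integer for $0\leq i\leq t$. Then one can assign integers to the $m$-subsets of a $v$-set so that, for every $t$-subset, the sum over the $m$-subsets containing it equals $\lambda$.

\begin{Lem}\label{design}
There is an $R$-linear combination $r'$ of the $\theta_J$ such that $r=\omega'-pr'$ lies in $\F^{(\ell)}$ and $\iota r=r$.
\end{Lem}
\begin{proof}
Put $t=\ell-1$. For $0\leq i\leq t$ we have $m<p^k\leq2m-i$. So there is a carry when $m$ and $m-i$ are added in base $p$, and $p$ divides $\binom{2m-i}{m-i}$. Apply the theorem with $v=2m$ and $\lambda=\frac1p\binom{2m-t}{m-t}$. The numbers required to be integers are exactly the $\frac1p\binom{2m-i}{m-i}$. We get integers $c_J$ such that the sum of $1-pc_J$ over the $J$ containing any given $t$-subset is zero.

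Thus the vector $(1-pc_J)$ lies in the kernel of the inclusion map from the rational permutation module on $m$-subsets to that on $t$-subsets. This kernel is the sum of the Specht modules of shapes $(2m-j,j)$ with $j>t$. The $\theta_J$ span the permutation module twisted by the sign, and the twist transposes the diagrams. So $\sum(1-pc_J)\theta_J\in\F^{(\ell)}$. It remains to average this element with its image under $\iota$.
\end{proof}

Put $\zeta=\xi_2^{p-1}\cdots\xi_n^{p-1}$ and
\[
g=\tfrac1p\,Q_0P_0(\xi_1^p\zeta r).
\]
The derivation $Q_0+\lambda P_0$ kills each $\xi_i^{p-1}(\b_i+\lambda\g_i)$, and it sends $\xi_1^p$ to $p\xi_1^{p-1}(\b_1+\lambda\g_1)$. Apply it to $\xi_1^p\zeta\prod_{i=2}^n(\b_i+\lambda\g_i)$, take the coefficient of $\lambda^{m+1}$, and apply $Q_0$. In the notation \eqref{omega}, this gives
\[
Q_0P_0(\xi_1^p\zeta\omega')=p\,Q_0(\xi_1^{p-1}\zeta\omega_{m+1}).
\]
Consequently
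\begin{equation}\label{g}
g=Q_0(\xi_1^{p-1}\zeta\omega_{m+1})-Q_0P_0(\xi_1^p\zeta r'),
\end{equation}
and so $g$ has coefficients in $R$. By its definition, $g$ has weight $0$, is killed by $P_0$ and $Q_0$, lies in $\F^{(\ell)}$, and satisfies $\iota g=-g$. Hence the scalar matrix $g$ belongs to $(C^-)^{(\ell)}$.

By Theorem \ref{lift}, $\Theta(g)$ is central in $A_R$. So a multiple of it by a power of $M$ is the image of a central element $f_{p,k}$ of the free alternative ring $A_\Z$, of degree $p$ in each of $x_1,\dots,x_n$.

\begin{Th}\label{main}
Let $\Phi$ have a homomorphism to a field of prime characteristic $p\nmid M$. Then, for every $k\geq2$, the central element $f_{p,k}$ of $A_\Phi$ does not lie in the verbal subalgebra generated by the central elements of smaller degree. Hence the center of $A_\Phi$ is not finitely generated as a verbal subalgebra.

In particular, this holds for the free alternative ring, and over every field of sufficiently large prime characteristic.
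\end{Th}
\begin{proof}
An expression of $f_{p,k}$ through central elements of smaller degree survives a change of scalars. So we may assume that $\Phi$ is a field of characteristic $p$. Up to a nonzero factor, $\chi(f_{p,k})=\mu g$. The map $\rho$ commutes with $P_0$ and $Q_0$, and it kills $\xi_1^p\zeta r'$. So \eqref{g} gives
\[
\rho(\mu g)=((p-1)!)^n\mu Q_0\omega_{m+1}=-\mu Q_0\omega_{m+1}.
\]
Thus $\varphi_n\chi(f_{p,k})\neq0$. Since $p$ divides $m$, the first assertion follows from Theorem \ref{obstr}. The degrees $pn$ are unbounded as $k$ grows, which gives the second.
\end{proof}

Substitutions and products do not lower the degree. So, for $\Phi$ and $p$ as in the theorem, no $f_{p,k}$ lies in the verbal subalgebra generated by the $f_{p,k'}$ with $k'\neq k$. The center therefore contains continuum many verbal subalgebras.

\section{Some known results and open questions}

Varieties of alternative algebras without a finite basis were constructed by Medvedev in characteristic $2$ and by Pchelintsev in characteristic $3$; see the survey \cite{Dr}. Theorem \ref{main} concerns the opposite range of primes. Theorem \ref{obstr} holds for every odd prime, but we lose finitely many primes in Theorem \ref{lift}, where denominators are cleared.

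\smallskip
\noindent{\bf Question 1.} {\it Does the center of $Alt[X]$ fail to be finitely generated as a verbal subalgebra in every positive characteristic?}
\smallskip

The closest associative result is that the central polynomials of the Grassmann algebra in characteristic $p>2$ are not finitely generated as a $T$-space \cite{BR,BKKS}. The generators responsible for this are products of copies of one central polynomial, so they give no obstruction to finite generation as a verbal subalgebra. Our functionals vanish on all products of central elements.

Our argument does not apply to the associative center. Over $R$, all the $f_{p,k}$ lie in the verbal ideal generated by the single element $z_0$, and this ideal is nuclear.

\smallskip
\noindent{\bf Question 2.} {\it Is the associative center of the free alternative ring finitely generated as a verbal subring?}

\end{document}
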